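\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\bap}{bap}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Sn}{\widehat{\otimes}^{n}_{s}}
\newcommand{\eps}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[Bounded approximation and holomorphic linearization]{Holomorphic linearization can destroy the bounded approximation property in every equivalent norm}
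\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach space; holomorphic Lipschitz function; linearization; bounded approximation property; renorming}
\subjclass[2020]{Primary 46B28, 46E50; Secondary 46B03, 46G25}

\begin{abstract}
Let $X$ be a complex Banach space, and let $\G_0(B_X)$ and $\G^\infty(B_X)$ be the canonical preduals of the holomorphic Lipschitz functions and of the bounded holomorphic functions on its unit ball. Aron, Dimant, Garc\'ia-Lirola and Maestre asked whether $\G_0(B_X)$ inherits the bounded approximation property (BAP) from $X$, as Mujica had asked for $\G^\infty(B_X)$. We show that both answers are negative, even up to renorming. For each $\lambda>1$ we construct a space with separable dual and the $\lambda$-BAP for which both preduals fail the BAP in every equivalent norm. In every such norm the $n$-th symmetric projective tensor power has approximation constant at least $\lambda^n$, which is optimal. We also prove that, for $X^*$ with the Radon--Nikod\'ym property, the preduals have the BAP in all equivalent norms if and only if $X^*$ has the approximation property. Finally, they can have the BAP when $X$ fails the metric approximation property.
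\end{abstract}

\maketitle

\section{Introduction}

A linearizing space turns the non-linear mappings of a given class into operators, and a basic test for such a construction is which approximation properties it preserves. The Lipschitz-free space $\mathcal F(X)$ of a real Banach space preserves the usual ones. It has the $\lambda$-bounded approximation property exactly when $X$ does, by a theorem of Godefroy and Kalton \cite{GK}, and Jung \cite{Jung} has recently obtained the same equivalence for the approximation property. This article concerns the holomorphic counterparts of $\mathcal F(X)$.

Let us recall them. Let $B_X$ be the open unit ball of a complex Banach space $X$. The space $\mathcal H^\infty(B_X)$ of bounded holomorphic functions has a predual $\G^\infty(B_X)$, studied by Mujica \cite{Mu}. The space $\mathcal HL_0(B_X)$ of holomorphic Lipschitz functions vanishing at $0$, normed by $L(f)=\sup_{x\in B_X}\|df(x)\|$, has a predual $\G_0(B_X)$, introduced by Aron, Dimant, Garc\'ia-Lirola and Maestre \cite{ADGM}. Each predual is the closed span of the evaluations $\delta(x)$, and $\delta$ is holomorphic. Every vector-valued mapping $f$ of the corresponding class is of the form $T_f\circ\delta$ for a unique operator $T_f$, which has the same norm as $f$.

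Both preduals have the approximation property (AP), or the metric approximation property (MAP), if and only if $X$ has it; see \cite{Mu} and \cite[Section 3]{ADGM}. For the bounded approximation property (BAP) the proofs break down, since an operator of norm greater than one does not map the ball into itself. Whether the BAP passes from $X$ to the predual was asked in \cite{Mu} for $\G^\infty(B_X)$ and in \cite[Question 1]{ADGM} for $\G_0(B_X)$.

The BAP of $X$ does not depend on the norm, whereas the preduals do. A counterexample in one norm would therefore leave open the possibility of choosing a better ball. Our main result, Theorem \ref{th:main}, excludes this too. For each $\lambda>1$ it provides a space $X$ with the $\lambda$-BAP such that
\[
\G_0(B_{X'})\text{ and }\G^\infty(B_{X'})\text{ fail the BAP for every $X'$ isomorphic to }X.
\]
The reason is that the approximation constants of the symmetric tensor powers of $X'$ grow at least as fast as $\lambda^n$.

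\subsubsection*{Notation}
Banach spaces are complex unless otherwise stated, $\Lin(X)$ is the algebra of operators on $X$, and $\D$ and $\T$ are the open unit disc and the unit circle. Integrals over $\T^n$ refer to normalized Haar measure. A space has the $\lambda$-BAP if its identity is the pointwise limit of a net of finite rank operators of norm at most $\lambda$; the MAP is the $1$-BAP. We write $\bap(X)\in[1,\infty]$ for the infimum of such $\lambda$. If $j\colon Y\to X$ and $\rho\colon X\to Y$ satisfy $\rho j=I$, then $\bap(Y)\le\|\rho\|\|j\|\bap(X)$.

We denote by $\Sn X$ the symmetric projective tensor power. It linearizes $n$-homogeneous polynomials isometrically through $x\mapsto x^{\otimes n}$, and its dual is $\mathcal P(^nX)$. Taking tensor powers of operators gives
\begin{equation}\label{eq:upper}
\bap(\Sn X)\le\bap(X)^n .
\end{equation}
The Aron--Berner extension $P\mapsto\widetilde P$ is a linear isometry from $\mathcal P(^nX)$ into $\mathcal P(^nX^{**})$ \cite{AB,DG}. We fix a free ultrafilter $\U$ on $\N$ and put $K_z=(1,z,z^2,\dots)\in\ell_2$ for $z\in\D$. Arithmetic means are written $\avg$, and $\pm$ stands for independent random signs. Standard facts about Banach spaces can be found in \cite{LT}.

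\subsubsection*{Organization of the paper}
Section \ref{sec:powers} gives a lower bound for $\bap(\Sn X)$ under hypotheses that do not depend on the norm. Section \ref{sec:space} builds a space satisfying them and proves the main theorem. In Section \ref{sec:generic} we show that the preduals fail the BAP for a generic norm whenever $X^*$ fails the BAP, and we characterize the Asplund spaces for which every norm gives the BAP. Section \ref{sec:notMAP} shows that the BAP of the preduals does not force $X$ to have the MAP. The probabilistic part of the construction is in the Appendix.

\section{Approximation constants of symmetric tensor powers}\label{sec:powers}

We first reduce the problem to homogeneous polynomials. For $\G^\infty$ the complementation used here goes back to \cite{Mu}.

\begin{lemma}\label{lem:hom}
For every Banach space $X$ and every $n\ge1$,
\[
\bap(\Sn X)\le\bap(\G^\infty(B_X))\quad\text{and}\quad\bap(\Sn X)\le e\,\bap(\G_0(B_X)).
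\]
\end{lemma}

\begin{proof}
Let $\G$ be either predual. Let $j\colon\Sn X\to\G$ linearize the $n$-th term of the Taylor series of $\delta$ at $0$, and let $\rho\colon\G\to\Sn X$ linearize $x\mapsto x^{\otimes n}$. Then $\rho j=I$. For $\G^\infty$ both maps are contractions. For $\G_0$, the Cauchy inequalities applied to $t\mapsto df(tx)(x)$ give $\|j\|\le1/n$. Applied to $x^{\otimes n}$ on discs of radius $1/n$, they give $\|\rho\|\le n(1+1/n)^n\le en$.
\end{proof}

For the rest of the section, $W=(\bigoplus_kW_k)_{c_0}$ is a $c_0$-sum of Banach spaces, $W_{>m}$ is the sum of the $W_k$ with $k>m$, and $J\colon W\to X^{**}$ is an operator. A finite tensor $u=\sum_iw_i\otimes x_i^*\in W\otimes X^*$ acts on $\Lin(X^{**})$ by $u(Q)=\sum_i\<QJw_i,x_i^*\>$. We call $\psi\in\Lin(X^{**})^*$ a \emph{tail functional} if
\[
\psi(Q)=\lim_{k,\U}u_k(Q)
\]
for some tensors $u_k\in W_k\otimes X^*$ with uniformly bounded projective norms. A \emph{character} is a multiplicative functional with $\psi(I)=1$.

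Identify $\Lin(X^{**})$ with the bounded bilinear forms on $X^{**}\times X^*$. Let $\Theta$ be a bounded $2n$-linear form on $(X^{**}\times X^*)^n$ and let $\psi_1,\dots,\psi_n\in\Lin(X^{**})^*$. We define $\Theta[\psi_1,\dots,\psi_n]$ by applying $\psi_n$ to the last pair of variables, then $\psi_{n-1}$ to the preceding pair, and so on. This expression is bounded and $n$-linear in the $\psi_j$. If each $\psi_j$ is a tail functional given by $(u_k^j)_k$, then
\begin{equation}\label{eq:iterated}
\Theta[\psi_1,\dots,\psi_n]=\lim_{k_1,\U}\cdots\lim_{k_n,\U}\Theta[u^1_{k_1},\dots,u^n_{k_n}].
\end{equation}

In the next estimate no constant is lost, whatever the norm of $X$ and the value of $n$. The proof adapts James' argument that $c_0$ cannot be distorted \cite{James}.

\begin{lemma}\label{lem:james}
Let $\psi$ be a tail functional which is a character. If
\begin{equation}\label{eq:theta}
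|\Theta(y_1,x_1^*;\dots;y_n,x_n^*)|\le\mu\sup_{\omega\in\T^n}\Big\|\sum_j\omega_jy_j\Big\|^n\prod_j\|x_j^*\|
\end{equation}
for all $y_j\in X^{**}$ and $x_j^*\in X^*$, then $|\Theta[\psi,\dots,\psi]|\le\mu$.
\end{lemma}

\begin{proof}
Put $p(Q)=\inf_m\|QJ|_{W_{>m}}\|$. Since $\psi$ is a tail functional, $|\psi|\le Cp$ for some $C$. Hence
\[
c=\inf\{p(Q):\psi(Q)=1\}
\]
is positive and finite, and $c|\psi|\le p$. Given $\theta>1$, choose $A$ and $m_0$ with $\psi(A)=1$ and $\|AJ|_{W_{>m_0}}\|\le\theta c$. For any $Q$ we have $p(QA)\ge c|\psi(QA)|=c|\psi(Q)|$. So for every $m$ there are a finitely supported $w\in W_{>m}$ and $x^*\in X^*$, both of norm at most one, with
\[
|\<QAJw,x^*\>|\ge(c/\theta)\,|\psi(Q)|.
\]
Apply this with $m=m_0$ to the bilinear form $\Theta[\,\cdot\,,\psi,\dots,\psi]$, obtaining $w_1$ and $x_1^*$. Fix the first pair of variables at $(AJw_1,x_1^*)$ and repeat the step for the second pair, with $m\ge m_0$ beyond the support of $w_1$. After $n$ steps we have disjointly supported $w_1,\dots,w_n$ in the closed unit ball of $W_{>m_0}$ with
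\[
(c/\theta)^n|\Theta[\psi,\dots,\psi]|\le|\Theta(AJw_1,x_1^*;\dots;AJw_n,x_n^*)|\le\mu(\theta c)^n .
\]
The last inequality holds because $\|\sum_j\omega_jw_j\|\le1$. Let $\theta\to1$.
\end{proof}

Combining this with the Schwarz lemma gives our criterion.

\begin{proposition}\label{prop:criterion}
Let $0<r<1$ and let $Z$ be a dense subset of $\D\setminus\{0\}$ containing $r$. Suppose that for $z\in Z\cup\{0\}$ there are tail functionals $\psi_z$, given by sequences $(u_k^z)_k$, such that:
\begin{enumerate}[(a)]
\item $\psi_z$ is a character for every $z\in Z$.
\item For some $C$, $\|\sum_zc_z\psi_z\|\le C\|\sum_zc_zK_z\|$ for all finitely supported $(c_z)_{z\in Z\cup\{0\}}$.
\item $|u_k^0(Q)|\le\eps_k\|Q\|$ for all finite rank $Q$, where $\eps_k\to0$.
\item $u_k^r=\sum_iw_{k,i}\otimes x_{k,i}^*$, where $Jw_{k,i}\in X$ and $x^*_{l,j}(Jw_{k,i})=0$ for $l\ne k$.
\end{enumerate}
Then, in every equivalent norm on $X$, $\bap(\Sn X)\ge r^{-n}$ for all $n\ge1$.
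\end{proposition}

\begin{proof}
The hypotheses survive renorming, so it suffices to treat the given norm. Let $(T_\alpha)$ be a net of finite rank operators on $\Sn X$, of norm at most $\mu$, converging pointwise to $I$. For $x_1^*,\dots,x_n^*\in X^*$ put $P_\alpha=T_\alpha^*(x_1^*\cdots x_n^*)\in\mathcal P(^nX)$ and
\[
\Theta_\alpha(y_1,x_1^*;\dots;y_n,x_n^*)=\int_{\T^n}\widetilde P_\alpha\Big(\sum_j\omega_jy_j\Big)\overline{\omega_1\cdots\omega_n}\,d\omega .
\]
The integral is $n!$ times the symmetric $n$-linear form of $\widetilde P_\alpha$ at $(y_1,\dots,y_n)$. Thus $\Theta_\alpha$ is $2n$-linear, and it satisfies \eqref{eq:theta}. Passing to a subnet, we may assume that $\Theta_\alpha$ converges pointwise to a form $\Theta$, which also satisfies \eqref{eq:theta}. When all the $y_j$ belong to $X$,
\begin{equation}\label{eq:permanent}
\Theta(y_1,x_1^*;\dots;y_n,x_n^*)=\sum_{\pi\in\mathfrak S_n}\prod_jx_j^*(y_{\pi(j)}).
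\end{equation}

The vectors $K_z$, $z\in Z$, span a dense subspace of $\ell_2$. By (b) there is an operator $\Psi\colon\ell_2\to\Lin(X^{**})^*$ with $\Psi K_z=\psi_z$ for $z\in Z\cup\{0\}$. Hence
\[
h(z_1,\dots,z_n)=\Theta[\Psi K_{z_1},\dots,\Psi K_{z_n}]
\]
is holomorphic on $\D^n$. We check three properties of $h$.

First, $|h(z,\dots,z)|\le\mu$ for $z\in Z$ by (a) and Lemma \ref{lem:james}, and so for all $z\in\D$.

Second, suppose that $z_j=0$ and that the other coordinates lie in $Z$. Since $T_\alpha^*$ has finite rank, $\Theta_\alpha$ has finite rank in its $j$-th pair of variables when the other pairs are fixed. By (c),
\[
|\Theta_\alpha[u^{z_1}_{k_1},\dots,u^{z_n}_{k_n}]|\le C'\eps_{k_j},
\]
with $C'$ independent of $\alpha,k_1,\dots,k_n$. The tensors are finite, so this bound passes to $\Theta$, and \eqref{eq:iterated} gives $h(z_1,\dots,z_n)=0$. By continuity $h$ vanishes on every coordinate hyperplane. Therefore $z\mapsto h(z,\dots,z)$ has a zero of order at least $n$ at the origin.

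Third, for distinct $k_1,\dots,k_n$, (d) and \eqref{eq:permanent} give $\Theta[u^r_{k_1},\dots,u^r_{k_n}]=\prod_ju^r_{k_j}(I)$. Hence $h(r,\dots,r)=\psi_r(I)^n=1$.

The Schwarz lemma now yields $1\le\mu r^n$.
\end{proof}

\section{Failure of the BAP in every equivalent norm}\label{sec:space}

Fix $\lambda>1$, put $r=1/\lambda$, and let $Z=\{z_1,z_2,\dots\}$ be dense in $\D\setminus\{0\}$ with $z_1=r$. We construct first $W$ and then $X$.

\subsection{A space with an analytic family of characters}
Random spaces on which every operator is close to a scalar originate with Gluskin \cite{Gl}. Szarek \cite{Sz} and Mankiewicz \cite{Man} glued such spaces together along exponents tending to $2$, the latter in order to obtain characters on $\Lin(X)$. We follow this scheme. In addition, we make the characters depend analytically on a parameter, and we tie the value at $0$ to a trace obstruction of Enflo's type \cite{En}.

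Say that a seminorm $\nu$ has \emph{property $(M,c)$} if, for all $y_1,\dots,y_M$,
\[
\sum_{i=1}^M\nu(y_i)\le c\sqrt M\;\E\,\nu\Big(\sum_{i=1}^M\pm y_i\Big).
\]
The property is preserved by sums of seminorms. By local reflexivity it passes from a Banach space to its bidual. For $2\le p\le4$ the space $\ell_p^m(\ell_2)$ is $\sqrt m$-isomorphic to a Hilbert space and has cotype $p$ with an absolute constant. So, by Kahane's inequality, its norm has property
\begin{equation}\label{eq:cotype}
\big(M,\ \gamma\min\{\sqrt m,\,M^{1/2-1/p}\}\big)
\end{equation}
for all $M$, where $\gamma\ge1$ is an absolute constant.

In the next lemma a tensor $\sum_iy_i\otimes y_i^*\in Y\otimes Y^*$ acts on $B\in\Lin(Y)$ as $\sum_iy_i^*(By_i)$. For reflexive $Y$, its norm as a functional is its projective norm. The lemma is proved in the Appendix, after enlarging $\gamma$ if necessary.

\begin{lemma}\label{lem:block}
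Let $Z_0\subset\D\setminus\{0\}$ be finite, $2<p\le4$ and $\eps>0$. There are a separable reflexive space $Y$, a finite rank contraction $S\in\Lin(Y)$, an integer $M$ and tensors $\varphi_z\in Y\otimes Y^*$, $z\in Z_0\cup\{0\}$, with the following properties.
\begin{enumerate}[(a)]
\item $\|y\|=\|\Gamma y\|+\nu(y)$, where $\Gamma\colon Y\to\ell_p^M(\ell_2)$ is linear and the norm $\nu$ has property $(M',\gamma)$ for every $M'$.
\item $\|\sum_zc_z\varphi_z\|\le\|\sum_zc_zK_z\|+\eps\sum_z|c_z|$ for all scalars $c_z$.
\item $|\varphi_0(B)|\le\eps\|B\|$ whenever $B$ has finite rank.
\item For $z\in Z_0$, $\varphi_z(I)=1$ and $\varphi_z\in Y\otimes\ker(S^*-zI)$.
\item For $z\in Z_0$ there are $\eta_1,\dots,\eta_M\in Y$ with $\E\|\sum_i\pm\eta_i\|\le\eps\sqrt M$ such that every $B\in\Lin(Y)$ satisfies
\begin{align*}
|\varphi_z(B)|&\le\avg_i\|B\eta_i\|+\eps\|B\|,\\
\avg_i\|\Gamma B\eta_i\|&\le\|K_z\|\,|\varphi_z(B)|+\eps\|B\|.
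\end{align*}
\end{enumerate}
\end{lemma}

We apply the lemma inductively. Given $M_1,\dots,M_{k-1}$, choose $p_k\in(2,4]$ with $M_l^{1/2-1/p_k}\le2$ for $l<k$, and set
\[
\gamma_k=\gamma\max\{2,\sqrt{M_1},\dots,\sqrt{M_{k-1}}\},\qquad\eps_k=\frac1{k\gamma_k}.
\]
Let $Y_k,S_k,M_k,\Gamma_k,\nu_k,\varphi_z^k$ correspond to $\{z_1,\dots,z_k\}$, $p_k$ and $\eps_k$. Put $\varphi_z^k=0$ for the remaining $z\in Z$. By \eqref{eq:cotype}, the norm of $Y_l$ has property $(M_k,\gamma_k)$ whenever $l\ne k$.

Define $W_k=Y_k^*$ and $W=(\bigoplus_kW_k)_{c_0}$. Then $W^*=(\bigoplus_kY_k)_{\ell_1}$ is separable, and for each $k$
\begin{equation}\label{eq:third}
W^{***}=Y_k\oplus_1\Big(\bigoplus_{l\ne k}Y_l\Big)_{\ell_1}^{**}.
\end{equation}
For $Q\in\Lin(W^{**})$ let $Q_k\in\Lin(Y_k)$ be the compression of $Q^*$ to the first summand, and put
\[
\phi_z(Q)=\lim_{k,\U}\varphi_z^k(Q_k),\qquad z\in Z\cup\{0\}.
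\]

\begin{proposition}\label{prop:char}
For every $z\in Z$, $\phi_z$ is a character on $\Lin(W^{**})$.
\end{proposition}

\begin{proof}
Take $k$ with $z\in\{z_1,\dots,z_k\}$ and let $\eta_i\in Y_k$ be as in Lemma \ref{lem:block}(e). In \eqref{eq:third} the norm of $(y,y')$ is the sum of $\|\Gamma_ky\|$ and the seminorm $\nu_k(y)+\|y'\|$. The latter has property $(M_k,\gamma_k)$. Therefore
\begin{align*}
\avg_i\|Q^*\eta_i\|&\le\avg_i\|\Gamma_kQ_k\eta_i\|+\frac{\gamma_k}{\sqrt{M_k}}\,\E\Big\|Q^*\sum_i\pm\eta_i\Big\|\\
&\le\|K_z\|\,|\varphi_z^k(Q_k)|+(1+\gamma_k)\eps_k\|Q\|.
\end{align*}
For any $A\in\Lin(W^{**})$ we also have
\[
|\varphi_z^k((QA)_k)|\le\|A\|\avg_i\|Q^*\eta_i\|+\eps_k\|QA\|.
\]
Since $\gamma_k\eps_k\to0$, it follows that $\phi_z(Q)=0$ implies $\phi_z(QA)=0$. As $\phi_z(I)=1$, we can apply this to $Q-\phi_z(Q)I$ and get $\phi_z(QA)=\phi_z(Q)\phi_z(A)$.
\end{proof}

\subsection{The space $X$}
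Let $R=\lambda\bigoplus_kS_k^*\in\Lin(W)$, let $\pi_m$ be the projection onto the first $m$ summands, and put $R_m=R\pi_m$. The operators $R_m$ have finite rank and norm at most $\lambda$, and they converge pointwise to $R$. Choose finite dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union in $W$ and with $R_mW\subset E_m\subset\pi_mW$. Note that $R=R_m$ on $E_m$, so $RE_m\subset E_m$.

We use a James sum in the manner of Lindenstrauss \cite{Li} and Bellenot \cite{Be}. Let $V$ be the Banach space of sequences $v=(v_m)_{m\ge1}$, $v_m\in E_m$, such that
\[
\|v\|=\sup_{0\le m_0<\dots<m_l}\Big(\sum_{j=1}^l\|v_{m_j}-v_{m_{j-1}}\|^2\Big)^{1/2}<\infty,\qquad v_0=0.
\]
The variation of $v\in V$ over $[m,\infty)$ tends to $0$. Hence $v$ has a limit $v_\infty\in W$, and the stopped sequences $v^{[m]}=(v_{\min(i,m)})_i$ converge to $v$. In particular $V$ is separable.

Let $V_0=\{v\in V:v_\infty=0\}$. The truncation $(v_1,\dots,v_m,0,\dots)$ is at distance $\|v_m\|$ from $v^{[m]}$, so the $E_m$ form a finite dimensional decomposition of $V_0$. Successive blocks satisfy $\|\sum_iv^i\|^2\le2\sum_i\|v^i\|^2$, because each increment involves at most two of them. Thus the decomposition is shrinking, and $V_0^{**}$ is isomorphic to the space of sequences with bounded truncations, which is $V$. So $V_0^{**}$ is separable.

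Our space is
\[
X=\{(w,v)\in W\oplus_1V:\ v_\infty=w-Rw\},
\]
and we write $q\colon X\to W$ for the map $q(w,v)=w$.

\begin{proposition}\label{prop:X}
\begin{enumerate}[(a)]
\item $X$ has the $\lambda$-BAP in some equivalent norm.
\item There is an operator $J\colon W^{**}\to X^{**}$ with $q^{**}J=I$ such that $Jw=(w,0)\in X$ whenever $w\in W_k$ and $Rw=w$.
\item $X^*$ is separable and $\ker q^{**}$ contains no copy of $c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Define finite rank operators on $X$ by $T_m(w,v)=(w',v')$, where
\[
w'=R_mw+v_m\in E_m,\qquad v_i'=\begin{cases}v_i&\text{if }i<m,\\ w'-Rw'&\text{if }i\ge m.\end{cases}
\]
As $m\to\infty$ we have $w'\to Rw+v_\infty=w$ and $\|v'-v^{[m]}\|=\|w'-Rw'-v_m\|\to0$. Hence $T_m\to I$ pointwise.

For $l\ge m$ we have $R_lw'+v_l'=w'$, so $T_lT_m=T_m$. Every product of these operators therefore reduces, by deleting factors, to $T_{m_1}\cdots T_{m_j}$ with $m_1<\dots<m_j$. In such a product the entries of $v$ up to the $m_i$-th are still unchanged when $T_{m_i}$ is applied. Thus the image $(w'',v'')$ of $(w,v)$ satisfies
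\[
\|w''\|\le\lambda^j\|w\|+(1+\lambda+\dots+\lambda^{j-1})\|v\|,\qquad\|v''\|\le2\|v\|+(1+\lambda)\|w''\|.
\]
So every product of $j$ factors has norm at most $C\lambda^j$, with $C$ depending only on $\lambda$. In the equivalent norm
\[
\|x\|'=\sup\{\lambda^{-j}\|T_{m_1}\cdots T_{m_j}x\|:\ j\ge0,\ m_1,\dots,m_j\in\N\}
\]
each $T_m$ has norm at most $\lambda$.

(b) For $w\in E_m$ let $J_mw=(w,v)$, where $v_i=0$ for $i<m$ and $v_i=w-Rw$ for $i\ge m$. Then $\|J_m\|\le2+\lambda$ and $qJ_mw=w$. The weak-star limit along $\U$ defines an operator from $\bigcup_mE_m$ into $X^{**}$. Extend it by continuity to $W$, and then weak-star continuously to $W^{**}$. The resulting $J$ satisfies $q^{**}J=I$. If $w=Rw\in W_k$, then $w\in E_k$ and $J_mw=(w,0)$ for all $m\ge k$.

(c) By (b), $q$ is onto. Its kernel is $\{0\}\times V_0$. Since $V_0^*$ and $W^*$ are separable, so is $X^*$. Moreover $\ker q^{**}=(\ker q)^{\perp\perp}$ is isomorphic to the separable dual space $V_0^{**}$, which cannot contain $c_0$.
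\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every $\lambda>1$ there is a complex Banach space $X$ with separable dual and the $\lambda$-BAP such that, for every Banach space $X'$ isomorphic to $X$:
\begin{enumerate}[(a)]
\item $\bap(\Sn X')\ge\lambda^n$ for all $n\ge1$, with equality when $X'=X$.
\item Neither $\G_0(B_{X'})$ nor $\G^\infty(B_{X'})$ has the BAP.
\end{enumerate}
\end{theorem}

\begin{proof}
Give $X$ the norm of Proposition \ref{prop:X}(a). By \eqref{eq:upper} and Lemma \ref{lem:hom}, it suffices to verify the hypotheses of Proposition \ref{prop:criterion} for the operator $J|_W$.

If $\varphi_z^k=\sum_iy_i\otimes w_i\in Y_k\otimes W_k$, put $u_k^z=\sum_iw_i\otimes q^*y_i$. For fixed $z$ these tensors are bounded, by Lemma \ref{lem:block}(b). For $Q\in\Lin(X^{**})$ write $\widehat Q=q^{**}QJ\in\Lin(W^{**})$. Then
\[
u_k^z(Q)=\varphi_z^k(\widehat Q_k)\qquad\text{and}\qquad\psi_z(Q)=\phi_z(\widehat Q).
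\]
Hypotheses (b) and (c) follow from the items of Lemma \ref{lem:block} with the same labels. For $z=r$ we can take $w_i\in\ker(S_k^*-rI)$. Then $Rw_i=w_i$, so $Jw_i\in X$. Also $q^*y(Jw_i)=y(w_i)=0$ for $y\in Y_l$ with $l\ne k$. This is hypothesis (d).

It remains to show that $\psi_z$ is a character for $z\in Z$. Clearly $\psi_z(I)=1$. For $Q,A\in\Lin(X^{**})$ we have
\[
\widehat{QA}-\widehat Q\widehat A=q^{**}QH,\qquad\text{where }H=(I-Jq^{**})AJ.
\]
The operator $H$ takes values in $\ker q^{**}$. For any bounded choice of $w_k\in W_k$, the series $\sum_kHw_k$ is weakly unconditionally Cauchy. By Proposition \ref{prop:X}(c) and the Bessaga--Pe{\l}czy\'nski theorem, it converges. Hence $\|H|_{W_k}\|\to0$, and so $\phi_z(q^{**}QH)=0$. Proposition \ref{prop:char} now gives $\psi_z(QA)=\phi_z(\widehat Q\widehat A)=\psi_z(Q)\psi_z(A)$.
\end{proof}

The range of $\lambda$ is optimal, since for $\lambda=1$ both preduals have the MAP. The case $n=1$ of (a) shows that $X$ has no equivalent norm with the MAP; see \cite{Casazza} for the history of that renorming problem. To obtain (b) we needed the growth in $n$. Section \ref{sec:notMAP} shows that, in a given norm, failure of the MAP does not suffice.

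\section{The BAP of $\G_0(B_X)$ for a generic norm}\label{sec:generic}

We now ask when all equivalent norms give the BAP. Let $\mathcal N(X)$ be the Baire space of equivalent norms on $X$, with the topology of uniform convergence on $B_X$, and write $X_N=(X,N)$. The following lemma shows that a small corner of the ball is detected by tensor powers of high order.

\begin{lemma}\label{lem:corner}
Let $X=\C x_0\oplus Y$, let $|\cdot|$ be an equivalent norm on $Y$, and let $N\in\mathcal N(X)$. Suppose that $N(tx_0+y)\ge|t|+|y|$, with equality whenever $|y|\le\theta|t|$, for some $\theta>0$. Then $\bap(Y,|\cdot|)\le\bap(\Sn X_N)$ for $n\ge1+1/\theta$.
\end{lemma}

\begin{proof}
Put $a=\frac1n(1-\frac1n)^{n-1}=\max_{0\le s\le1}s^{n-1}(1-s)$. The polynomial $tx_0+y\mapsto t^{n-1}y$ linearizes to an operator $\rho\colon\Sn X_N\to(Y,|\cdot|)$ with $\|\rho\|\le a$. The formula
\[
j(y)=\frac1a\int_\T\Big(\big(1-\tfrac1n\big)x_0+\tfrac\omega ny\Big)^{\otimes n}\overline\omega\,d\omega
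\]
defines a linear map with $\|j\|\le1/a$ and $\rho j=I$.
\end{proof}

\begin{theorem}\label{th:generic}
Suppose that $\sup_{N\in\mathcal N(X)}\bap(X_N)=\infty$, which holds in particular if $X^*$ fails the BAP. Then $\G_0(B_{X_N})$ and $\G^\infty(B_{X_N})$ fail the BAP for every $N$ in a dense $G_\delta$ subset of $\mathcal N(X)$.
\end{theorem}

\begin{proof}
Figiel and Johnson \cite{FJ} proved that $X^*$ has the BAP whenever the supremum is finite. This accounts for the particular case.

The set $O_m=\{N:\sup_n\bap(\Sn X_N)>m\}$ is open, since a renorming of distortion $d$ changes $\bap(\Sn X_N)$ by a factor of at most $d^n$. By Lemma \ref{lem:hom} and Baire's theorem, it suffices to show that each $O_m$ is dense.

Let $N_0\in\mathcal N(X)$ and $\eps>0$. Take $x_0$ and $x_0^*$ of norm one for $N_0$ with $x_0^*(x_0)=1$, and put $Y=\ker x_0^*$. In any norm $N$ there is a rank one projection with kernel $Y$ and norm at most $2$, so $\bap(X_N)\le3\bap(Y,N)+2$. Hence $Y$ has an equivalent norm $|\cdot|$ with $\bap(Y,|\cdot|)>m$. After scaling, $|y|\le\eps N_0(y)$. Define
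\[
N(tx_0+y)=\max\Big\{\frac{N_0(tx_0+y)}{1+\eps},\ |t|+|y|\Big\}.
\]
Then $N_0/(1+\eps)\le N\le(1+2\eps)N_0$, and the maximum equals $|t|+|y|$ when $N_0(y)\le\eps|t|$. By Lemma \ref{lem:corner}, $N\in O_m$.
\end{proof}

\begin{corollary}\label{cor:asplund}
Suppose that $X^*$ has the Radon--Nikod\'ym property. The following are equivalent:
\begin{enumerate}[(i)]
\item $X^*$ has the AP.
\item $\G_0(B_{X_N})$ has the MAP for every $N\in\mathcal N(X)$.
\item $\G_0(B_{X_N})$ has the BAP for every $N\in\mathcal N(X)$.
\item $\G_0(B_{X_N})$ has the BAP for a non-meagre set of norms $N$.
\end{enumerate}
The same holds with $\G^\infty$ in place of $\G_0$.
\end{corollary}

\begin{proof}
A dual space with the Radon--Nikod\'ym property and the AP has the MAP \cite[Section VIII.4]{DU}. So (i) gives the MAP for every $X_N^*$, hence for every $X_N$, and (ii) follows from \cite{ADGM} or \cite{Mu}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, and (iv)$\Rightarrow$(i) follows from Theorem \ref{th:generic}.
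\end{proof}

There is a space with a basis whose dual fails the AP \cite[Th. 1.e.7]{LT}, so Theorem \ref{th:generic} gives counterexamples with a basis. A recent renorming theorem of OpenAI, quoted in \cite[Section 2]{Ma}, states that real $\ell_1$ has equivalent norms with arbitrarily large approximation constants. After complexification, that result places $\ell_1$ within the scope of Theorem \ref{th:generic} as well.

\section{The MAP of $X$ is not necessary}\label{sec:notMAP}

The preceding results might suggest that $\G_0(B_X)$ has the BAP only if $X$ has the MAP. We disprove this by intersecting two balls which have the MAP and separating singularities.

Let $\mathbb B$ be the Euclidean ball of $\C^2$. We use the following classical fact. There is a linear operator $\mathcal K$, defined on the $\overline\partial$-closed $(0,1)$-forms $\omega$ that are smooth on $\overline{\mathbb B}$, such that
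\begin{equation}\label{eq:dbar}
\overline\partial\mathcal K\omega=\omega,\qquad\|\mathcal K\omega\|_{C^k(\mathbb B)}\le C\|\omega\|_{C^k(\mathbb B)}\quad(k=0,1).
\end{equation}
See Henkin \cite{He} and Siu \cite{Siu}, or \cite{GS} for the canonical solution.

\begin{theorem}\label{th:notMAP}
There is a separable Banach space $X$ without the MAP such that $\G_0(B_X)$ and $\G^\infty(B_X)$ have the BAP.
\end{theorem}

\begin{proof}
Let $F$ be a separable space failing the BAP, and let $F_1\subset F_2\subset\cdots$ be finite dimensional subspaces with dense union. Let $Y$ be the space of convergent sequences $y=(y_m)$, $y_m\in F_m$, with the supremum norm, and put $\ell y=\lim_my_m$. For $i=1,2$ and $(t,y)\in\C^2\oplus Y$ set
\begin{align*}
|y|_i&=\sup\{\|y_m\|:m\equiv i\bmod2\}+\tfrac1{10}\|y\|,\\
N_i(t,y)&=\max\{\|t\|_2,\ 20\|y\|,\ \tfrac98|t_i|+|y|_i\}.
\end{align*}
Let $X=\C^2\oplus Y$ with the norm $\max\{N_1,N_2\}$. Then $B_X=\Omega_1\cap\Omega_2$, where $\Omega_i$ is the open unit ball of $N_i$.

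\emph{$X$ fails the MAP.} Suppose that finite rank contractions converge pointwise to $I$. Averaging over the rotations of $t_1$ and $t_2$ replaces them by their block diagonal parts $(t,y)\mapsto(c_1t_1,c_2t_2,By)$. Here $B$ is a finite rank contraction on $Y$, and along the net $c_i\to1$ and $B\to I$ pointwise.

If $|y|_i\le\frac1{200}$, then $(\frac89\cdot\frac{199}{200}e_i,y)$ has norm at most one, so $\frac{199}{200}|c_i|+|By|_i\le1$. Thus, eventually, $|By|_i\le2|y|_i$ for all $y$ and $i=1,2$. If $\ell y=0$, split $y$ into its even part $y'$ and its odd part $y''$. Both belong to $Y$, and
\begin{equation}\label{eq:null}
\|\ell By\|\le|By'|_1+|By''|_2\le\tfrac25\|y\|.
\end{equation}
For $f\in F_m$ let $j_mf=(0,\dots,0,f,f,\dots)$, with $m-1$ zeros. The formula $\overline Bf=\lim_{m,\U}\ell Bj_mf$ defines a finite rank contraction on $F$. By \eqref{eq:null}, $\|\overline Bf-\ell Bj_mf\|\le\frac25\|f\|$ on $F_m$. Since $B\to I$ and $\bigcup_mF_m$ is dense, every finite dimensional $H\subset F$ admits a finite rank contraction $A$ on $F$ with $\|(I-A)|_H\|\le\frac12$.

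We iterate as in \cite{FJ}. Put $U_0=0$ and $U_{k+1}=A_k+(I-A_k)U_k$, where $A_k$ is chosen for $H+U_kF$. Then $\|U_k\|\le2$ and $\|(I-U_k)|_H\|\le2^{-k}$. So $F$ has the BAP, a contradiction.

\emph{The preduals have the BAP.} Let $\G$ be either predual, and put $\Omega_0=\mathbb B\times\frac1{20}B_Y$. A point of $\Omega_0$ with $|t_i|\le\frac45$ belongs to $\Omega_i$. Consequently $B_X$ contains each of the sets
\[
\Omega_1\cap\{|t_1|\ge\tfrac23\},\qquad\Omega_2\cap\{|t_1|\le\tfrac34\},\qquad\Omega_0\cap\{\tfrac23\le|t_1|\le\tfrac34\}.
\]
Take a smooth function $\chi(t)$ equal to $0$ for $|t_1|\le\frac23$ and to $1$ for $|t_1|\ge\frac34$. For a polynomial $P\in\G^*$ define, on $\mathbb B\times Y$,
\[
u(\cdot,y)=\mathcal K\big(P(\cdot,y)\overline\partial\chi\big),\qquad P_1=\chi P-u,\qquad P_2=(1-\chi)P+u.
\]
Then $P_1+P_2=P$. Each $P_i$ is a finite sum of products of a holomorphic function of $t$ and a polynomial in $y$. The three inclusions and \eqref{eq:dbar} give $\sup_{\Omega_i}|P_i|\le C\sup_{B_X}|P|$. When $P(0)=0$ they also give $\sup_{\Omega_i}\|dP_i\|\le CL(P)$. For this, use $k=1$ for the derivatives of $u$ in $t$, and $k=0$ for those in $y$, which commute with $\mathcal K$.

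The finite rank operator $\Pi_m(t,y)=(t,(y_{\min(l,m)})_l)$ is a contraction for $N_i$ when $m\equiv i\bmod2$. Let $\sigma_mf$ be the $m$-th Fej\'er mean of the Taylor series of $f$; the map $\sigma_m$ is a contraction on $\G^*$. It follows that the operators
\[
f\mapsto(\sigma_mf)_1\circ\Pi_{2m+1}+(\sigma_mf)_2\circ\Pi_{2m}
\]
are uniformly bounded on $\G^*$. The image of $f$ depends only on the restriction of $\sigma_mf$ to the finite dimensional space $\Pi_{2m+1}X$. So these operators are the adjoints of finite rank operators $T_m$ on $\G$. If $x=(t,y)\in B_X$ and $y$ is eventually constant, then $T_m\delta(x)=(\sigma_m\delta)(x)$ for large $m$, and this converges to $\delta(x)$. Such points are dense in $B_X$, so $T_m\to I$ pointwise.
\end{proof}

Thus the BAP of $\G_0(B_X)$ lies strictly between the MAP and the BAP of $X$. We do not have an intrinsic description of it for a fixed norm. We also do not know whether the following part of Corollary \ref{cor:asplund} holds without a hypothesis on $X^*$.

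\begin{question}
If $\G_0(B_{X_N})$ has the BAP for every equivalent norm $N$, must $X$ have the MAP in every equivalent norm?
\end{question}

\section{Appendix}

Here we prove Lemma \ref{lem:block}. On $\C^D$ we use the Euclidean norm $|\cdot|$ and the bilinear pairing $h\cdot h'=\sum_dh_dh'_d$. For a complex $D\times D$ matrix $U$, we write $\|U\|$ for its operator norm and $\tau(U)=D^{-1}\operatorname{tr}U$. The letter $g$ denotes a uniformly distributed unit vector of $\R^D$. For $p\le4$,
\begin{equation}\label{eq:moments}
\E\,(Ug\cdot g)=\tau(U),\qquad(\E|h\cdot g|^p)^{1/p}\le2|h|D^{-1/2}.
\end{equation}
The symbols $O(1)$ and $o(1)$ refer to $D\to\infty$ with all other parameters fixed.

\begin{lemma}\label{lem:random}
Let $2<p\le4$ and $1<\beta<p/2$, and let $m=m(D)$ be of the order of $D^\beta$. There are unit vectors $g_1,\dots,g_m\in\R^D$ such that the operator $\Lambda\colon\C^D\to\ell_p^m$, $\Lambda h=(h\cdot g_a)_a$, satisfies
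\[
\|\Lambda\|=O(1),\qquad\E\|\Lambda g\|_p=o(1),\qquad\sup_{\|U\|\le1}\avg_a\|\Lambda Ug_a-\tau(U)e_a\|_p=o(1).
\]
\end{lemma}

\begin{proof}
Put $\theta=2m^{1/p}D^{-1/2}$. Then $\theta=o(1)$ and $D/m=o(1)$. By \eqref{eq:moments}, $\E\|\Lambda g\|_p\le\theta$ for any choice of unit vectors. We take the $g_a$ independent and uniform.

By concentration on products of spheres \cite[Chapter 5]{Le}, a real $b$-Lipschitz function $\Phi$ of such vectors, for the Euclidean product metric, satisfies $\E e^{s(\Phi-\E\Phi)}\le e^{Cs^2b^2/D}$ for all real $s$. Suppose that $\Phi(U)$ is a random seminorm on a normed space of real dimension $d$, and that it is $b$-Lipschitz in the vectors whenever $\|U\|\le1$. A $\frac12$-net with at most $5^d$ points then gives
\begin{equation}\label{eq:net}
\E\sup_{\|U\|\le1}\Phi(U)\le2\sup_{\|U\|\le1}\E\Phi(U)+Cb\sqrt{d/D}.
\end{equation}
We use this three times.

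First take $\Phi(h)=\|\Lambda h\|_p$, with $b=1$ and $d=2D$. This gives $\E\|\Lambda\|=O(1)$.

Next take $\Phi(U)=\avg_a|Ug_a\cdot g_a-\tau(U)|$, with $b=2m^{-1/2}$ and $d=2D^2$. Concentration on a single sphere gives $\E\Phi(U)\le CD^{-1/2}$ for $\|U\|\le1$. So the expected supremum is $O(D^{-1/2}+\sqrt{D/m})=o(1)$.

For the off-diagonal entries we decouple. Let $A$ be a uniformly chosen subset of $\{1,\dots,m\}$, and let $\Lambda_A$ be $\Lambda$ with the coordinates in $A$ replaced by zero. The vector $\Lambda Ug_a$ with its $a$-th coordinate replaced by zero equals $4\E_A[\mathbf 1_{a\in A}\Lambda_AUg_a]$. The average over $a$ of its norm is therefore at most $4\E_A\Phi_A(U)$, where
\[
\Phi_A(U)=\frac1m\sum_{a\in A}\|\Lambda_AUg_a\|_p .
\]
Fix $A$ and condition on the vectors with indices outside $A$, which determine $\Lambda_A$. For $\|U\|\le1$ the conditional mean of $\Phi_A(U)$ is at most $\theta$, and we may take $b=\|\Lambda_A\|m^{-1/2}$. By \eqref{eq:net},
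\[
\E\sup_{\|U\|\le1}\Phi_A(U)\le2\theta+C\sqrt{D/m}\;\E\|\Lambda\|=o(1),
\]
uniformly in $A$. Markov's inequality gives a choice of vectors for which the three bounds hold together.
\end{proof}

Fix once and for all a separable reflexive space $F$ of cotype $2$ without the AP, for instance the dual of Davie's subspace of $\ell_4$ \cite{Da}. By Grothendieck's criterion \cite[Th. 1.e.4]{LT} there are $f_s\in F$ and $f_s^*\in F^*$, $s\ge1$, with
\begin{equation}\label{eq:trace}
\sum_s\|f_s\|\|f_s^*\|<\infty,\qquad\sum_sf_s^*(f_s)=1,\qquad\sum_sf_s^*(Tf_s)=0
\end{equation}
for every finite rank $T\in\Lin(F)$.

\begin{proof}[Proof of Lemma \ref{lem:block}]
Choose $s_0$ and then $\kappa>0$ so that
\[
\sum_{s>s_0}\|f_s\|\|f_s^*\|<\frac\eps4,\qquad\kappa\Big(1+\sum_{s\le s_0}\|f_s\|\Big)<\frac\eps4.
\]
Let $\mathcal E=\ell_2(Z_0)\oplus_2F$ and extend each $f_s^*$ by zero on $\ell_2(Z_0)$. For $z\in Z_0$ let $f_z$ and $f_z^*$ be the corresponding unit vector and coordinate functional. Put $\Sigma=Z_0\cup\{1,\dots,s_0\}$, and set $\zeta(s)=s$ for $s\in Z_0$ and $\zeta(s)=0$ for the other $s\in\Sigma$.

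Fix $1<\beta<p/2$ and let $M=\lceil D^\beta\rceil$. Take vectors $g_{i,s}$, $1\le i\le M$, $s\in\Sigma$, from Lemma \ref{lem:random}. Let $Y=\mathcal E\otimes\C^D$, and denote by $|\cdot|$ its norm as $\ell_2^D(\mathcal E)$. For $y\in Y$ and $s\in\Sigma$ put $y_s=(f_s^*\otimes I)y\in\C^D$, and define
\[
\Gamma y=\Big(\sum_{s\in\Sigma}(y_s\cdot g_{j,s})K_{\zeta(s)}\Big)_{j=1}^M\in\ell_p^M(\ell_2),\qquad\|y\|=\|\Gamma y\|+\kappa|y|.
\]
We have $\|\Gamma y\|\le O(1)\sum_s\|\Lambda y_s\|_p$, so $\kappa|y|\le\|y\|\le O(1)|y|$. Thus $Y$ is separable and reflexive. The norm $\nu=\kappa|\cdot|$ has cotype $2$ with a constant depending only on $F$, which gives (a). We show that the other properties hold when $D$ is large.

Let $S$ act as multiplication by $z$ on $f_z\otimes\C^D$ and as $0$ on $F\otimes\C^D$. It has finite rank, it is contractive for $|\cdot|$, and $(Sy)_s=\zeta(s)y_s$. The backward shift of $\ell_2$ maps $K_z$ to $zK_z$. Applying it in each coordinate maps $\Gamma y$ to $\Gamma Sy$, so $S$ is a contraction on $Y$.

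For $B\in\Lin(Y)$ and $s,t\in\Sigma$ define matrices $B_{ts}$ by $B_{ts}h=(B(f_s\otimes h))_t$. Then $\|B_{ts}\|\le O(1)\|B\|$. For $z\in Z_0\cup\{0\}$ put
\[
\varphi_z(B)=\sum_{\zeta(s)=z}\tau(B_{ss}),\qquad\eta_{i,z}=\sum_{\zeta(s)=z}f_s\otimes g_{i,s}.
\]
As a tensor, $\varphi_z=D^{-1}\sum_{\zeta(s)=z}\sum_{d\le D}(f_s\otimes e_d)\otimes(f_s^*\otimes e_d)$. This gives (d), and also $|\varphi_0(I)-1|<\eps/4$.

The main estimate is that, uniformly in $B$,
\begin{equation}\label{eq:key}
\avg_i\|\Gamma B\eta_{i,z}-\varphi_z(B)\,e_i\otimes K_z\|\le o(1)\|B\|.
\end{equation}
Indeed, the $j$-th coordinate of the vector inside the norm is
\[
\sum_{\zeta(s)=z}\ \sum_{t\in\Sigma}\big(B_{ts}g_{i,s}\cdot g_{j,t}-\tau(B_{ts})\mathbf 1_{(i,s)=(j,t)}\big)K_{\zeta(t)},
\]
and Lemma \ref{lem:random} applies to each of the finitely many matrices $B_{ts}$.

Let $\xi_i(y)$ be the first entry of the $i$-th coordinate of $\Gamma y$, so that $\|\xi_i\|\le1$. The first entry of $K_z$ is $1$, so \eqref{eq:key} gives
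\begin{equation}\label{eq:xi}
\Big|\varphi_z(B)-\avg_i\xi_i(B\eta_{i,z})\Big|\le o(1)\|B\|.
\end{equation}
By \eqref{eq:key} for $B=I$, and because $\kappa|\eta_{i,z}|<\eps/4$,
\[
\avg_i\Big\|\sum_zc_z\eta_{i,z}\Big\|\le\Big\|\sum_zc_zK_z\Big\|+\Big(\frac\eps2+o(1)\Big)\sum_z|c_z|.
\]
Together with \eqref{eq:xi} this proves (b).

For (e) take $\eta_i=\eta_{i,z}$. The two inequalities involving $B$ follow from \eqref{eq:xi} and \eqref{eq:key}. Write $\Gamma\eta_i=e_i\otimes K_z+\rho_i$. Then $\max_i\|\rho_i\|=O(1)$ and $\avg_i\|\rho_i\|=o(1)$, so $\sum_i\|\rho_i\|^2=o(M)$. Since $\ell_p(\ell_2)$ has type $2$,
\[
\E\Big\|\sum_i\pm\eta_i\Big\|\le M^{1/p}\|K_z\|+o(\sqrt M)+\kappa\sqrt M\le\eps\sqrt M
\]
for large $D$.

Finally, let $B$ have finite rank. For each unit vector $g$, apply \eqref{eq:trace} to the compression of $B$ to $F\otimes g$. This gives $\sum_{s\ge1}(f_s^*\otimes g)(B(f_s\otimes g))=0$. By \eqref{eq:moments}, the expectation of the sum of the first $s_0$ terms is $\varphi_0(B)$. Moreover $\|f_s^*\otimes g\|\le\kappa^{-1}\|f_s^*\|$, and for all $f\in F$
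\[
\E\|f\otimes g\|\le\big(\kappa+O(1)\,\E\|\Lambda g\|_p\big)\|f\|=(\kappa+o(1))\|f\|.
\]
Hence $|\varphi_0(B)|\le(1+o(1))\|B\|\sum_{s>s_0}\|f_s\|\|f_s^*\|$, which gives (c).
\end{proof}

\end{document}
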